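# CONTOUR REGRESSION: A FIRST-MOMENT PROOF OF EXHAUSTIVENESS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Li, Zha and Chiaromonte that simple contour regression (SCR) recovers the whole central subspace. One conditional expectation shows that the contour matrix maps this subspace into itself, and the spectral theorem finishes the argument. Ellipticity of the predictor enters only through the linearity condition. The proof therefore gives a stronger theorem, and we show that linearity cannot be weakened in it. We also give brief proofs of the accompanying results on $\sqrt n$-consistency, on sufficient conditions for SCR, and on exhaustiveness of general contour regression (GCR). An example shows that the variance assumption behind GCR can fail at all small thresholds, even for a normal predictor.

**1. Introduction and background.** Let $Y$ be a real response and $X\in\mathbb R^p$ a predictor. A subspace $\mathcal S$, with orthogonal projection $P$, is a *dimension reduction subspace* if

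$$
Y\perp\!\!\!\perp X\mid PX. \tag{1}
$$

When one such subspace is contained in all the others, it is called the *central subspace* and written $\mathcal S_{Y|X}$ (see [1]). Contour regression, due to Li, Zha and Chiaromonte [9], estimates it from the differences between predictor values whose responses are close. Their main result ([9], Theorem 2.1) concerns the second moment matrix $K(c)$ of these differences. For a standardized elliptical predictor, and under an inequality between conditional variances, the eigenvectors belonging to the $q=\dim\mathcal S_{Y|X}$ smallest eigenvalues of $K(c)$ span $\mathcal S_{Y|X}$.

We know of two earlier routes to results of this kind. The first, by which the theorem is proved in [9], uses symmetry. One changes coordinates, transforms the central subspace accordingly, and shows that each of $p-q$ sign changes preserves the joint distribution of predictor and response. One then averages the matrix with each reflected version and reads eigenvectors off the entries. Liu and Liao [11], who add a quantitative eigenvalue gap for GCR, also assume a spherical predictor.

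The second route computes conditional second moments. It underlies sliced average variance estimation [2] and directional regression [8]; see also [7]. For $K(c)$ it is carried out in Section 2.4 of [9], through a three-part conditional independence lemma and a four-term expansion. It requires $\operatorname{var}(X\mid PX)$ to be nonrandom, which ellipticity does not imply. For matrices built from a single observation, Portier and Delyon [12] allow this variance to be a random multiple of $I_p-P$.

Both routes determine how the matrix acts on $\mathcal S^\perp$, which is more than the theorem needs. Here we apply $K(c)$ only to vectors in $\mathcal S$. Given the projected predictors and the responses, one of the two factors in the second moment is then known, and only a conditional mean remains. No coordinates, no symmetry of the joint distribution and no conditional variance formula are needed.

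The identity we use, $E(X\mid PX,Y)=PX$, is the basis of K.-C. Li's sliced inverse regression [10]. The closest earlier argument is that of Klock, Lanteri and Vigogna ([5], Section 3.1), who use the identity to split $\operatorname{var}(X\mid Y)$ into blocks on $\mathcal S$ and $\mathcal S^\perp$; see also [6] for $q=1$. We apply it directly to a pair of observations. We have not seen the resulting proof, or the theorem for SCR under linearity alone, elsewhere.

Section 2 proves the main theorem and its consequences, and Section 3 treats a sufficient condition for its variance assumption. Section 4 deals with GCR. Section 5 shows that linearity is the exact requirement on the predictor, and Section 6 concludes. Theorems and the corollary carry the numbers of the results of [9] that they imply. No result of the papers just discussed is used in the proofs.

**2. Simple contour regression.**

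2.1. *Basic concepts.* Unless stated otherwise, $E(X)=0$ and $\operatorname{var}(X)=I_p$. For such a predictor, ellipticity means that every orthogonal transformation preserves the distribution of $X$. We fix a subspace $\mathcal S$ satisfying (1), of dimension $q$ with $0<q<p$, and put $Q=I_p-P$. The case of interest is $\mathcal S=\mathcal S_{Y|X}$, but minimality will play no role. The *linearity condition* is

$$
E(X\mid PX)=PX. \tag{2}
$$

Take an independent copy $(\tilde X,\tilde Y)$ of $(X,Y)$ and a threshold $c>0$, and write

$$
\Delta=\tilde X-X,\qquad A=\{|\tilde Y-Y|\le c\},\qquad K(c)=E(\Delta\Delta^T\mid A).
$$

We have $\Pr(A)>0$, since some interval of length $c$ contains $Y$ with positive probability. Interchanging the two observations preserves $A$ and negates $\Delta$. Hence $E(\Delta\mid A)=0$, and $u^TK(c)u=\operatorname{var}(u^T\Delta\mid A)$ for every $u$.

2.2. *Population-level exhaustiveness.* The variance assumption of [9], at the chosen threshold, is the following.

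ASSUMPTION 2.1. Whenever $v\in\mathcal S$ and $w\in\mathcal S^\perp$ are unit vectors,

$$
\operatorname{var}(v^T\Delta\mid A)<\operatorname{var}(w^T\Delta\mid A).
$$

THEOREM 2.1. *Let $X$ be elliptical or, more generally, let it satisfy (2). Under Assumption 2.1, the $q$ smallest eigenvalues of $K(c)$ lie strictly below the others, and their eigenvectors span $\mathcal S$.*

PROOF. If $X$ is elliptical, then $(PX,QX)$ and $(PX,-QX)$ have the same distribution, because $P-Q$ is orthogonal. Thus $E(QX\mid PX)=0$, which is (2).

Let $W=(PX,Y,P\tilde X,\tilde Y)$. Using in turn the independence of the two observations, (1) and (2), we get

$$
E(X\mid W)=E(X\mid PX,Y)=E(X\mid PX)=PX.
$$

The same holds for $\tilde X$, so $E(\Delta\mid W)=P\Delta$. For $v\in\mathcal S$, both $\Delta^Tv$ and the event $A$ are determined by $W$. Conditioning on $W$ therefore gives

$$
K(c)v=E[\Delta\,(\Delta^Tv)\mid A]=E[P\Delta\,(\Delta^Tv)\mid A]\in\mathcal S. \tag{3}
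$$

Since $K(c)$ is symmetric and maps $\mathcal S$ into itself, it has an orthonormal eigenbasis with $q$ vectors in $\mathcal S$ and $p-q$ in $\mathcal S^\perp$. The eigenvalue of a basis vector $u$ is $\operatorname{var}(u^T\Delta\mid A)$. By Assumption 2.1, each eigenvalue in the first group is smaller than each in the second. $\square$

The statement for an unstandardized predictor follows at once.

COROLLARY 2.1. *Let $X$ have mean $\mu$ and nonsingular variance matrix $\Sigma$, and put $Z=\Sigma^{-1/2}(X-\mu)$. Suppose that the hypotheses of Theorem 2.1 hold for $Z$ and $\mathcal S_{Y|Z}$. If $\gamma_1,\ldots,\gamma_q$ are orthonormal eigenvectors for the $q$ smallest eigenvalues of $\Sigma^{-1/2}K(c)\Sigma^{-1/2}$, then the vectors $\Sigma^{-1/2}\gamma_j$ span $\mathcal S_{Y|X}$.*

PROOF. This matrix is the contour matrix of $Z$, so the $\gamma_j$ span $\mathcal S_{Y|Z}$. For any matrix $\eta$, the vectors $\eta^TZ$ and $(\Sigma^{-1/2}\eta)^TX$ differ by a constant. Hence $\Sigma^{-1/2}$ maps the dimension reduction subspaces for $Z$ bijectively onto those for $X$, and $\mathcal S_{Y|X}=\Sigma^{-1/2}\mathcal S_{Y|Z}$. $\square$

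2.3. *Estimation and $\sqrt n$-exhaustiveness.* In this subsection $X$ need not be standardized. Given independent copies $(X_i,Y_i)$, $i=1,\ldots,n$, let $\widehat\Sigma$ be the sample variance matrix with divisor $n$, and let

$$
\widehat H(c)=\binom n2^{-1}\sum_{i<j}(X_i-X_j)(X_i-X_j)^TI(|Y_i-Y_j|\le c).
$$

Its mean is $H(c)=\Pr(A)K(c)$. Put $M=\Sigma^{-1/2}H(c)\Sigma^{-1/2}$ and $\widehat M=\widehat\Sigma^{-1/2}\widehat H(c)\widehat\Sigma^{-1/2}$. The SCR estimator is the span of $\widehat\Sigma^{-1/2}\hat\gamma_1,\ldots,\widehat\Sigma^{-1/2}\hat\gamma_q$, where the $\hat\gamma_j$ are orthonormal eigenvectors for the $q$ smallest eigenvalues of $\widehat M$. The distance between two subspaces is the operator norm of the difference of their projections. The next proof uses elementary forms of standard arguments of Hoeffding [4] and of Davis and Kahan [3].

THEOREM 2.2. *If $\Sigma$ is nonsingular and $E\|X\|^4<\infty$, then $\widehat M=M+O_p(n^{-1/2})$. If the hypotheses of Corollary 2.1 also hold, the SCR estimator is at distance $O_p(n^{-1/2})$ from $\mathcal S_{Y|X}$.*

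PROOF. An entry of $\widehat H(c)$ averages $\binom n2$ terms with a common finite variance. Each term shares an observation with only $2n-3$ terms, itself included, so the average has variance $O(n^{-1})$. Thus $\widehat H(c)=H(c)+O_p(n^{-1/2})$. This also applies to $c=\infty$, where $\widehat H(\infty)=2n\widehat\Sigma/(n-1)$ and $H(\infty)=2\Sigma$. The first assertion follows because the inverse square root is smooth on positive definite matrices.

Let $a<b$ be the $q$th and $(q+1)$st smallest eigenvalues of $M$. Put $e=\|\widehat M-M\|$, and let $Q$ project onto $\mathcal S_{Y|Z}^\perp$. By the min–max principle, the eigenvalue $\hat\lambda_j$ of $\hat\gamma_j$ is at most $a+e$. Since $Q$ commutes with $M$,

$$
(b-a-e)\|Q\hat\gamma_j\|\le\|(M-\hat\lambda_jI_p)Q\hat\gamma_j\|=\|Q(M-\widehat M)\hat\gamma_j\|\le e.
$$

So the span of the $q$ orthonormal vectors $\hat\gamma_j$ is within $O_p(n^{-1/2})$ of $\mathcal S_{Y|Z}$. Multiplying by $\widehat\Sigma^{-1/2}=\Sigma^{-1/2}+O_p(n^{-1/2})$ gives the second assertion. $\square$

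2.4. *The largest eigenvalues.* We return to a standardized predictor. A condition on second moments becomes useful when one wants the values of the eigenvalues on $\mathcal S^\perp$.

ASSUMPTION 2.2. The matrix $\operatorname{var}(X\mid PX)$ is nonrandom.

THEOREM 2.3. *Under (2) and Assumption 2.2, $w^TK(c)w=2$ for every unit vector $w\in\mathcal S^\perp$. If Assumption 2.1 also holds, the $p-q$ largest eigenvalues of $K(c)$ all equal $2$.*

PROOF. Given $PX$, the variable $w^TX$ has mean $0$ and a constant variance, which must be $E(w^TX)^2=1$. By (1), it has the same first two moments given $(PX,Y)$, and hence given $Y$. Independence of the two observations yields $E[(w^T\Delta)^2\mid Y,\tilde Y]=2$. Averaging over $A$ proves the first assertion, and Theorem 2.1 then gives the second. $\square$

**3. Sufficient conditions for exhaustive estimation.** We next recover the criterion of [9] for Assumption 2.1. It concerns the location model

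$$
Y=g(X)+\sigma\varepsilon,\qquad g(x)=g(Px),\qquad \varepsilon\perp\!\!\!\perp X,\qquad\sigma>0. \tag{4}
$$

The idea of showing that pairs farther apart along $\mathcal S$ are less likely to be selected comes from [9]. We shorten its execution with an integral formula and Chebyshev's covariance inequality.

Put $U=|g(\tilde X)-g(X)|$. We say that $U$ is *strictly stochastically increasing* in a variable $D\ge0$ if, whenever $0\le\delta_1<\delta_2$,

$$
\Pr(U\le s\mid D=\delta_1)\ge\Pr(U\le s\mid D=\delta_2)
$$

for all $s$, with strict inequality on a set of positive Lebesgue measure.

THEOREM 3.1. *Assume (2), Assumption 2.2 and model (4), and let $\tilde\varepsilon-\varepsilon$ have a density that is a strictly decreasing function of $|t|$. Suppose that $U$ is strictly stochastically increasing in $|v^T\Delta|$ for each unit vector $v\in\mathcal S$. Then Assumption 2.1 is satisfied at every threshold $c>0$.*

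PROOF. Fix such a $v$ and put $D=|v^T\Delta|$, so that $E(D^2)=2$. By Theorem 2.3 it suffices to prove $E(D^2\mid A)<2$.

Let $f$ be the density of $T=\sigma(\tilde\varepsilon-\varepsilon)$. The function $k(s)=f(s-c)-f(s+c)$ is positive for $s>0$, and $\Pr(|r+T|\le c)=\int_{|r|}^\infty k(s)\,ds$ for every real $r$. Since $T$ is independent of $(X,\tilde X)$,

$$
\psi(\delta):=\Pr(A\mid D=\delta)=\int_0^\infty k(s)\Pr(U\le s\mid D=\delta)\,ds,
$$

and this is strictly decreasing in $\delta$.

We have $\Pr(D\le1)>0$ for the same reason that $\Pr(A)>0$. As $E(D^2)=2$, the variable $D$ is not constant. With $D'$ an independent copy of $D$, it follows that

$$
\Pr(A)\{E(D^2\mid A)-2\}=\operatorname{cov}(D^2,\psi(D))=\tfrac12E[(D^2-D'^2)(\psi(D)-\psi(D'))]<0.\qquad\square
$$

**4. General contour regression.**

4.1. *Basic concepts.* GCR selects a pair of points when the response has small variance on the line through them. For $x\ne\tilde x$, write this line as $\{z+tu:t\in\mathbb R\}$, where $u=(\tilde x-x)/\|\tilde x-x\|$ and $z=x-(u^Tx)u$. Define

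$$
V(x,\tilde x)=\operatorname{var}(Y\mid X-(u^TX)u=z).
$$

The conditioning event is typically null, so we spell out the natural version of $V$ for a standardized elliptical $X$. By orthogonal invariance, the distribution of $u^TX$ given $X-(u^TX)u=z$ is a symmetric law $\kappa(\|z\|,\cdot)$ depending only on $\|z\|$. For example, if $X$ has density $h(\|x\|^2)$, this law has density proportional to $h(\|z\|^2+t^2)$. By (1), the distribution of $Y$ given $X=x$ has the form $\nu(Px,\cdot)$. Then $V(x,\tilde x)$ is the variance of the mixture

$$
\int\nu(Pz+tPu,\cdot)\,\kappa(\|z\|,dt). \tag{5}
$$

We set $V(x,x)=\infty$. For any $c$ such that $B=\{V(X,\tilde X)\le c\}$ has positive probability, the GCR matrix is $G(c)=E(\Delta\Delta^T\mid B)$. Because $V$ is symmetric in its arguments, $E(\Delta\mid B)=0$.

4.2. *Population-level exhaustiveness.* The event $B$ involves $QX$ and $Q\tilde X$, so here we keep the symmetry idea of [9]. A single reflection of the predictors is enough.

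ASSUMPTION 4.1. The inequality in Assumption 2.1 holds with $B$ in place of $A$.

THEOREM 4.1. *If $X$ is elliptical, then $G(c)$ maps $\mathcal S$ into itself. If Assumption 4.1 also holds, the $q$ smallest eigenvalues of $G(c)$ lie strictly below the others, and their eigenvectors span $\mathcal S$.*

PROOF. Apply the orthogonal map $P-Q$ to both $X$ and $\tilde X$. This preserves their joint distribution. It leaves $Pz$, $Pu$ and $\|z\|$ unchanged, and hence also $B$, by (5). For $v\in\mathcal S$ it therefore negates the vector $Q\Delta\,(\Delta^Tv)I(B)$, which must have mean zero. Thus $G(c)v\in\mathcal S$. The last paragraph of the proof of Theorem 2.1 now applies to $G(c)$. $\square$

4.3. *The role of the variance assumption.* Theorem 4.2 of [9] states that, for an elliptical predictor and a location model, Assumption 4.1 holds at all sufficiently small thresholds for which some pair is selected. We do not reprove that auxiliary statement, because it fails without further hypotheses. Its proof uses the claim that $V=\sigma^2$ only on lines orthogonal to $\mathcal S$, which need not be true when $g$ is constant on an open set.

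EXAMPLE 4.1. Let $X\sim N(0,I_3)$ and $\varepsilon\sim N(0,1)$ be independent, and let

$$
Y=\max(0,\,1-X_1^2/4-X_2^2)+\sigma\varepsilon,\qquad\sigma>0.
$$

The central subspace is $\operatorname{span}(e_1,e_2)$. Almost surely, the line through $X$ and $\tilde X$ projects onto a line in this plane. We have $V\ge\sigma^2$, with equality exactly when the projected line misses the open ellipse $x_1^2/4+x_2^2<1$.

Write $(\Delta_1,\Delta_2)=\rho(\cos\theta,\sin\theta)$ and $N=(X+\tilde X)/2$. Then $\rho$, $\theta$, $\Delta_3$ and $N$ are independent, $\theta$ is uniform, $E(\rho^2)=4$, and $N$ is centered normal with variance $I_3/2$. The projected line misses the ellipse if and only if

$$
|N_2\cos\theta-N_1\sin\theta|\ge(1+3\sin^2\theta)^{1/2}.
$$

Given $\Delta$, this has probability $\omega(\theta)=2\Phi(-(2+6\sin^2\theta)^{1/2})$, where $\Phi$ is the standard normal distribution function. This probability is positive and strictly increasing in $\cos^2\theta$. By the covariance inequality used in Section 3,

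$$
G_{11}(\sigma^2)=\frac{4E[\omega(\theta)\cos^2\theta]}{E[\omega(\theta)]}>2,\qquad G_{22}(\sigma^2)=4-G_{11}(\sigma^2)<2,\qquad G_{33}(\sigma^2)=2.
$$

As $c\downarrow\sigma^2$, the events $\{V\le c\}$ decrease to $\{V=\sigma^2\}$, which has positive probability. So $G(c)\to G(\sigma^2)$ by dominated convergence, and

$$
G_{22}(c)<G_{33}(c)<G_{11}(c)
$$

for all $c\ge\sigma^2$ close enough to $\sigma^2$. Assumption 4.1 fails at all these thresholds. Moreover, by the first part of Theorem 4.1, $e_3$ is an eigenvector of $G(c)$, and its eigenvalue lies strictly between the other two. Thus GCR selects the irrelevant direction $e_3$.

**5. Nonelliptical predictors.** We return to SCR. Theorem 2.1 covers predictors to which neither of the earlier arguments for $K(c)$ applies.

EXAMPLE 5.1. Let $X_1\sim N(0,1)$, and let $\xi+1$ be an independent standard exponential variable. Put $X_2=X_1\xi$ and $Y=X_1$. Then $X=(X_1,X_2)^T$ is standardized, and (1) and (2) hold with $\mathcal S=\operatorname{span}(e_1)$. Changing the sign of $X_2$ changes the distribution of $X$, since $X_2/X_1$ is skewed. Also, $\operatorname{var}(X_2\mid X_1)=X_1^2$ is random.

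Nevertheless, for every $c>0$ we have $K_{11}(c)=E(\Delta_1^2\mid|\Delta_1|\le c)<2$. Since $X_1+\tilde X_1$ is independent of $\Delta_1$,

$$
K_{22}(c)=E(X_1^2+\tilde X_1^2\mid A)=1+K_{11}(c)/2>K_{11}(c).
$$

So Assumption 2.1 holds, and SCR is exhaustive at every threshold.

The next result shows that no weaker condition on $\mathcal S$ and the distribution of $X$ can replace (2) in Theorem 2.1.

PROPOSITION 5.1. *Let $X$ be standardized, let $c>0$, and let $\mathcal S$ be a $q$-dimensional subspace for which (2) fails. Then there is a response satisfying (1) and Assumption 2.1 for which the eigenvectors belonging to the $q$ smallest eigenvalues of $K(c)$ do not span $\mathcal S$.*

PROOF. Let $L$ be the set of vectors $E(Xh)$, where $h$ ranges over the bounded, mean zero functions of $PX$. It is a linear subspace of $\mathbb R^p$, and hence closed. For $v\in\mathcal S$, truncating and centering $v^TX$ shows that $v=E(XX^Tv)\in L$.

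Since (2) fails, some event $C$ determined by $PX$ has $E[QX\,I(C)]\ne0$. Taking $h=I(C)-\Pr(C)$ gives a vector of $L$ outside $\mathcal S$. Thus $L$ contains $\mathcal S$ and a unit vector $w\in\mathcal S^\perp$.

Take an orthonormal basis $\beta_1,\ldots,\beta_q$ of $\mathcal S$. Set $m_1=\beta_1+w/2$ and $m_j=\beta_j$ for $j>1$. Choose functions $h_j$ as above with $E(Xh_j)=m_j$, and $t>0$ such that $|th_j|\le1$ for all $j$. Define the response by

$$
\Pr(Y=\pm2cj\mid X)=\frac{1\pm th_j}{2q},\qquad j=1,\ldots,q.
$$

Then (1) holds and $A=\{Y=\tilde Y\}$. Writing $\tilde h_j$ for $h_j$ evaluated at $P\tilde X$, we have

$$
\Pr(A\mid X,\tilde X)=\frac1{2q^2}\sum_{j=1}^q(1+t^2h_j\tilde h_j).
$$

Because $E(h_j)=0$, we get $\Pr(A)=1/(2q)$ and $E(\Delta\Delta^Th_j\tilde h_j)=-2m_jm_j^T$. Hence

$$
K(c)=2I_p-\frac{2t^2}{q}\sum_{j=1}^qm_jm_j^T.
$$

For a unit vector $u$, the sum $\sum_j(m_j^Tu)^2$ equals $1$ if $u\in\mathcal S$ and is at most $1/4$ if $u\in\mathcal S^\perp$. So Assumption 2.1 holds. But the eigenvectors for the $q$ smallest eigenvalues span the same space as $m_1,\ldots,m_q$, and $m_1\notin\mathcal S$. $\square$

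**6. Conclusions.** The two hypotheses of the exhaustiveness theorem do separate jobs. Linearity makes the central subspace invariant under $K(c)$, by the single identity (3), and Assumption 2.1 places it at the bottom of the spectrum. For SCR, ellipticity serves only to supply linearity, while constant conditional variance serves to evaluate the remaining eigenvalues. For GCR our proof still uses symmetry of the predictor, and Example 4.1 shows that its variance assumption does not follow from the location model alone.
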